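# Determination of the unparticle, KK-graviton and anomalous amplitudes from the $l^-l^+\nu\bar\nu$ final state at multi-TeV muon colliders in the Randall-Sundrum model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\mu^+\mu^-\to WW/ZZ\to l^-l^+\nu\bar\nu$ in the Randall-Sundrum (RS) model with a scalar unparticle, the whole Kaluza-Klein (KK) graviton tower and anomalous gauge couplings. At tree level and high energy, we show that six azimuthal moments of the two charged leptons, taken with transversely polarized beams, solve the inverse problem in the $WW$ channel. They are linear in the complex unparticle amplitude, the complex graviton amplitude and the four anomalous $WW\gamma/WWZ$ couplings, and they determine all of them. No neutrino reconstruction or expansion in the new couplings is needed. The scaling dimension $d_U$ is then measurable at a single energy, which is impossible in this process with longitudinal beams. The smallest detectable unparticle amplitude falls with luminosity as $\mathcal L^{-1/2}$ instead of $\mathcal L^{-1/4}$. We also give the cross-sections in closed form and correct earlier estimates.

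## I. Introduction

The Standard Model (SM) does not explain the distance between the weak and Planck scales. The RS model [1] derives it from a warped extra dimension and predicts a radion and a tower of KK gravitons [2]. A scale-invariant hidden sector may add an unparticle [3,4], whose timelike propagator has the phase $e^{-i\pi d_U}$.

Giang and Soa [5] studied these effects, together with anomalous couplings, in $l^-l^+\nu\bar\nu$ production at muon colliders. They later treated semileptonic $W$ pairs without the unparticle [6]. Both works use rates and forward-backward asymmetries with longitudinal beams. In such observables the unparticle enters only through its squared amplitude, and it is mixed with the other effects.

Transverse polarization is known to make chirality-flipping amplitudes interfere with the SM [7,8]. Wen, Yan, Yu and Yuan [9] used it for dipole operators, including in $W^+W^-$ production. Huitu and Rai [10] proposed reading $d_U$ from an azimuthal phase in fermion pair production. For a scalar unparticle their interference is proportional to the final fermion mass, which singles out top pairs (see also [11]). Transverse beams have also been applied to graviton exchange [12] and triple gauge couplings [13]. Separately, decay azimuths are known to restore interference between different boson helicities [14,15].

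Neither device works alone for a scalar unparticle in boson pair production, because it differs from the SM in both the initial and the final helicities. In the leptonic $WW$ channel, moreover, the decay azimuths cannot be reconstructed uniquely. In this work we combine the two devices and replace the decay azimuths by one directly measured angle. The production amplitudes that we use are standard. The new results are the lepton moments (15)–(18), their inversion (20)–(22) and the sensitivity (25).

Section II sets up the model. Section III contains the amplitudes, the moments and the numerical evaluation, and Section IV concludes.

## II. Theoretical framework

The KK gravitons couple through $-\Lambda^{-1}T^{\mu\nu}\sum_n h^n_{\mu\nu}$. The whole tower enters through one number,

$$G=\frac{s^2}{2g^2\Lambda^2}\sum_{n\ge1}\frac1{s-m_n^2+im_n\Gamma_n}.\tag{1}$$

We treat $G$ as an arbitrary complex number, so nothing below depends on the treatment of the widths. We set $m_\mu=0$, which removes Higgs and radion exchange.

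The unparticle vertices are those of Ref. [5], with real couplings: $i\lambda_{\mu\mu}\Lambda_U^{1-d_U}$ and $-4i\lambda_{VV}\Lambda_U^{-d_U}[(k_1k_2)\eta^{\mu\nu}-k_1^\nu k_2^\mu]$ for $V=W,Z$. The propagator is $iA_{d_U}(-s-i0)^{d_U-2}/(2\sin\pi d_U)$ with $1<d_U<2$ [3,4]. These combine into

$$\mathcal S_V=\lambda_{\mu\mu}\lambda_{VV}A_{d_U}(\cot\pi d_U-i)\Big(\frac{s}{\Lambda_U^2}\Big)^{d_U-\frac12},\qquad A_d=\frac{16\pi^{5/2}\,\Gamma(d+\frac12)}{(2\pi)^{2d}\,\Gamma(d-1)\Gamma(2d)}.\tag{2}$$

For muon chirality $h=L,R$, the anomalous couplings of Ref. [16] enter through

$$K_h=\frac{s}{2m_W^2}\big[2s_W^2\Delta\kappa_\gamma+(\delta_{hL}-2s_W^2)\Delta\kappa_Z\big],\qquad \ell_h=\frac{s}{2m_W^2}\big[2s_W^2\lambda_\gamma+(\delta_{hL}-2s_W^2)\lambda_Z\big].\tag{3}$$

Throughout, we work at tree level, with narrow bosons, and at leading order in $m_V/p_T$ with the quantities (1)–(3) fixed. We do not expand in these quantities.

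Let the $\mu^-$ move along $\hat z$. One boson moves along $\hat n=(\sin\theta,0,\cos\theta)$, and we require $|c|\le c_0<1$, where $c=\cos\theta$. In the Dirac representation take $u\propto(\xi,\sigma_z\xi)$ and $v\propto(-\sigma_z\eta,\eta)$. Then $\bar vu=-\sqrt s\,\eta^\dagger\sigma_z\xi$ and $\bar v\vec\gamma u=\sqrt s\,\eta^\dagger\vec\sigma_\perp\xi$, so every amplitude has the form

$$\mathcal M=\eta^\dagger\begin{pmatrix}S&L\\R&-S\end{pmatrix}\xi .\tag{4}$$

Here $S$ is the scalar exchange, and $L,R$ conserve chirality.

The beams have mean helicities $P_\mp$ and transverse polarizations $p_\mp$ along a common axis. Let $\varphi$ be the azimuth of $\hat n$ measured from that axis. In terms of the beam spin vectors, the density matrices of $\xi$ and $\eta$ are $(1+\vec s_-\cdot\vec\sigma)/2$ and $(1-\vec s_+\cdot\vec\sigma)/2$. Taking the trace gives $\mathcal W\equiv4\overline{|\mathcal M|^2}$:

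$$\mathcal W=w_L|L|^2+w_R|R|^2+2w_S|S|^2-2p_-p_+\mathrm{Re}\big(e^{2i\varphi}\bar LR\big)+2\,\mathrm{Re}\big[e^{i\varphi}(\Pi_LS\bar L-\Pi_R\bar SR)\big].\tag{5}$$

A bar on an amplitude denotes complex conjugation, and

$$w_{L,R}=(1\mp P_-)(1\pm P_+),\quad w_S=1+P_-P_++p_-p_+,\quad \Pi_{L,R}=(1\pm P_+)p_-+(1\mp P_-)p_+ .$$

## III. The cross-sections and lepton moments for $l^-l^+\nu\bar\nu$ production through the decay of WW/ZZ gauge bosons

### III.1 The transition amplitude for the WW channel

Let the $W^-$ move along $\hat n$. Define $\hat e_1=(c,0,-\sin\theta)$, $\hat e_2=\hat y$ and $e_\pm=(\hat e_1\pm i\hat e_2)/\sqrt2$.

The index $i=1,2$ refers to $l^-,l^+$. Each lepton has a rest-frame polar angle $\theta_i$ from its parent's direction of flight, and an azimuth $\phi_i$ in the common basis $(\hat e_1,\hat e_2)$. Put

$$x_i=\frac{2E_i}{\sqrt s}=\cos^2\frac{\theta_i}2,\qquad z_i=e^{i\phi_i}\tan\frac{\theta_i}2,\qquad q=z_1z_2,\qquad f=z_1^2+z_2^2 .$$

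The lepton pair from a $W^\mp$ has spin $\mp1$ along the charged lepton. Up to a phase, the decay therefore replaces the polarization vector $\epsilon_i^*$ by

$$j_i=x_i\big(e_+-\sqrt2\,z_i\,\epsilon_{i0}-z_i^2e_-\big),\tag{6}$$

where $\epsilon_{i0}$ is the longitudinal vector.

Write $M_{ab}$ for the production amplitude with $\epsilon_1^*,\epsilon_2^*$ chosen from $e_+,e_-,\epsilon_{i0}$. The mixed amplitudes $M_{0\pm}$ and $M_{\pm0}$ vanish at leading order [16]. The full amplitude is then

$$x_1x_2\big[M_{++}+2qM_{00}+q^2M_{--}-z_1^2M_{-+}-z_2^2M_{+-}\big].$$

Inserting the $M_{ab}$ of Appendix A gives

$$S=-\mathcal S_W\,x_1x_2f,\qquad (L,R)=\frac{g^2}2\sin\theta\;x_1x_2\big(a_h+2b_hq+\tilde a_hq^2+\ell_hf\big)_{h=L,R}.\tag{7}$$

With $T=(1+c)/(1-c)$, the coefficients are

$$\begin{aligned}a_L&=-T+G(1+c),& b_L&=\frac1{2c_W^2}-K_L+Gc,&\tilde a_L&=1-G(1-c),\\ a_R&=-G(1-c),& b_R&=\frac{s_W^2}{c_W^2}-K_R+Gc,&\tilde a_R&=G(1+c).\end{aligned}\tag{8}$$

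Let $B_W$ be the product of the two branching ratios. The fully differential cross-section is

$$d\sigma=\frac{9B_W}{128\pi s}\,\mathcal W\,dc\,dx_1dx_2\,\frac{d\varphi\,d\phi_1d\phi_2}{(2\pi)^3}.\tag{9}$$

Integrating over all variables but $c$ gives

$$\frac{d\sigma_{WW}}{dc}=\frac{B_W}{128\pi s}\Big\{\frac{g^4}4\sin^2\theta\sum_hw_h\big(|a_h|^2+|b_h|^2+|\tilde a_h|^2+2\ell_h^2\big)+4w_S|\mathcal S_W|^2\Big\}.\tag{10}$$

### III.2 The transition amplitude for the ZZ channel

Now $\hat n$ is the direction of the visible $Z$. Let $g_L=g(s_W^2-\frac12)/c_W$ and $g_R=gs_W^2/c_W$. Appendix A gives

$$M^L_{\pm\pm}=(c\pm1)F_L,\qquad M^R_{\pm\pm}=(c\mp1)F_R,\qquad F_h=-\frac{2g_h^2}{\sin\theta}+\frac{g^2}2G\sin\theta,\tag{11}$$

together with $M^h_{00}=\frac12g^2Gc\sin\theta$ and $M^S_{+-}=M^S_{-+}=\mathcal S_Z$.

The neutral anomalous couplings feed only $M_{0\pm}$ and $M_{\pm0}$ [16,17]. They appear in the combinations $f_{ih}=-ef_i^\gamma+g_hf_i^Z$, which we also hold fixed after multiplication by $(\sqrt s/m_Z)^3$. With $B_Z=Br(Z\to l^-l^+)Br(Z\to\nu\bar\nu)$,

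$$\frac{d\sigma_{ZZ}}{dc}=\frac{B_Z}{128\pi s}\Big\{\sum_hw_h\Big[(1+c^2)\Big(2|F_h|^2+\frac{e^2s^3}{2m_Z^6}(f_{4h}^2+f_{5h}^2)\Big)+|M^h_{00}|^2\Big]+4w_S|\mathcal S_Z|^2\Big\}.\tag{12}$$

### III.3 The lepton moments and their inversion

Two obstructions follow from Eqs. (5) and (7).

- For $p_\mp=0$, the complete distribution depends on the unparticle only through $|\mathcal S_V|^2$. By Eq. (2), any change of $d_U$ can be compensated by a change of $\Lambda_U$. No analysis of this process with longitudinal beams at one energy can therefore determine $d_U$.
- For $p_\mp\ne0$, the SM–unparticle interference still vanishes after integration over $\phi_1,\phi_2$, since $f$ is orthogonal to $1$, $q$ and $q^2$.

We thus need a measurable angle that retains information on the decay azimuths. In the laboratory, the lepton directions $\hat l_{1,2}$ deviate from $\pm\hat n$ by the transverse vectors $(2m_W/\sqrt s)z_{1,2}$. At leading order $\hat l_1-\hat l_2$ then gives $\theta$ and $\varphi$. The azimuth of $\hat l_1+\hat l_2$ around that axis, measured from the plane containing the beam, is

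$$\chi=\arg(z_1+z_2).\tag{13}$$

The variables $\theta,\varphi,\chi,x_1,x_2$ are all functions of the two charged-lepton momenta.

From now on $P_\mp=0$ and $\Pi=p_-+p_+$. Let $\rho=\min_i|z_i|^2$ and $D=\big||z_1|^2-|z_2|^2\big|$. These depend only on the energies, since $|z_i|^2=(1-x_i)/x_i$. Denote the average over the azimuths by $\langle\cdot\rangle$. Appendix B proves

$$\langle qe^{-2i\chi}\rangle=\rho,\quad\langle fe^{-2i\chi}\rangle=D,\quad\langle q^2\bar fe^{-2i\chi}\rangle=\rho^2D,\quad\langle q^2e^{-4i\chi}\rangle=\rho^2 .\tag{14}$$

Define $H_{kl}=\langle e^{-ik\varphi-il\chi}\mathcal W\rangle/(x_1x_2)^2$. The index $k$ selects terms of Eq. (5). Under a common rotation of $z_1$ and $z_2$, both $q$ and $f$ carry charge 2, and only products of total charge $l$ survive the average. Equations (7), (8) and (14) then give

$$\sin\theta\,H_{12}=\frac{g^2}2\Pi\,(1+c)^2D\,\Big\{\mathcal S_W-(1-c)\big[\mathcal S_W\bar G-\rho^2\bar{\mathcal S}_WG\big]\Big\},\tag{15}$$

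$$H_{24}=\frac{g^4}4p_-p_+(1+c)^3\rho^2\big[G-(1-c)|G|^2\big],\tag{16}$$

$$H_{02}=\frac{g^4}4\sin^2\theta\sum_h\Big\{\bar a_h(2b_h\rho+\ell_hD)+\tilde a_h\rho^2\big[2\bar b_h(\rho+D)+\ell_hD\big]\Big\},\tag{17}$$

$$H_{22}=-\frac{g^4}4p_-p_+\sin^2\theta\,\Big\{\bar a_L(2b_R\rho+\ell_RD)+\tilde a_R\rho^2\big[2\bar b_L(\rho+D)+\ell_LD\big]\Big\}.\tag{18}$$

Note that $\sin^2\theta\,\bar a_L=-(1+c)^2[1-\bar G(1-c)]$. All four expressions are therefore polynomials in $c$ of degree at most four.

At $c=1$ only the terms containing $\bar a_L$ survive, and $\sin^2\theta\,\bar a_L=-4$ there for every value of the new couplings. The neutrino-exchange pole thus acts as a known reference amplitude, and all products of two new-physics amplitudes disappear.

The value at $c=1$ can be obtained from events inside the acceptance. By orthogonality of the Legendre polynomials, the kernel

$$\mathcal K(c)=\sum_{j=0}^4\frac{2j+1}{2c_0}P_j(c/c_0)P_j(1/c_0)$$

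satisfies $\int_{-c_0}^{c_0}\mathcal K\,Q\,dc=Q(1)$ for every polynomial $Q$ of degree at most four. With $\delta=|x_1-x_2|$, define

$$E^{(n)}_{kl}=\frac{128\pi s}{B_W}\int d\sigma\;\mathcal K(c)\,(\sin\theta)^{k\bmod2}\,\delta^n\,e^{-ik\varphi-il\chi}.\tag{19}$$

Each of these is a sum over events of a bounded weight. Setting $c=1$ in Eqs. (15)–(18) and using the energy integrals (B1), we obtain the **main result**:

$$\boxed{\begin{aligned}E^{(0)}_{12}&=\tfrac65\,g^2\,\Pi\,\mathcal S_W,& E^{(0)}_{24}&=\tfrac15\,g^4p_-p_+\,G,\\ E^{(0)}_{02}&=-\tfrac15\,g^4(2\hat b_L+3\ell_L),& E^{(2)}_{02}&=-\tfrac3{140}\,g^4(\hat b_L+6\ell_L),\\ E^{(0)}_{22}&=\tfrac15\,g^4p_-p_+(2\hat b_R+3\ell_R),& E^{(2)}_{22}&=\tfrac3{140}\,g^4p_-p_+(\hat b_R+6\ell_R).\end{aligned}}\tag{20}$$

Here $\hat b_h$ is $b_h$ of Eq. (8) at $c=1$.

For $p_-p_+\neq0$ and $\Pi\ne0$ this linear system has a unique solution. The first row gives $\mathcal S_W$ and $G$. The other two rows give $\hat b_h$ and $\ell_h$, and hence $K_h$. Equation (3) then yields $\Delta\kappa_\gamma,\Delta\kappa_Z,\lambda_\gamma,\lambda_Z$.

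All eight real parameters of the $WW$ channel are thus determined, with no discrete ambiguity. In particular, for $\mathcal S_W\neq0$,

$$\cot\pi d_U=-\frac{\mathrm{Re}\,E^{(0)}_{12}}{\mathrm{Im}\,E^{(0)}_{12}}.\tag{21}$$

This has exactly one solution in $1<d_U<2$. It needs only one polarized beam. It is independent of the luminosity, the degree of polarization, $\Lambda_U$, the KK spectrum and the anomalous couplings.

In the $ZZ$ channel the azimuth $\phi_1$ of the $l^-$ is measured directly. We use Eq. (6) for the visible boson and sum over the polarizations of the invisible one. The coefficient of $e^{i\varphi+2i\phi_1}$ in $\mathcal W$ is

$$-\Pi\,x_1(1-x_1)\big(\mathcal S_Z\bar M^L_{++}-\bar{\mathcal S}_ZM^R_{--}\big).$$

Right-handed decay leptons give the same term, since they correspond to $x_1\to1-x_1$ and $\phi_1\to\phi_1+\pi$. The couplings $f_{4,5}$ do not enter this harmonic.

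We integrate with $3\,dx_1$ and use Eq. (11). After multiplication by $\sin\theta$ the result is a cubic in $c$, whose $G$-dependent part vanishes at $c=1$. Hence

$$\frac{128\pi s}{B_Z}\int d\sigma\;\mathcal K(c)\sin\theta\,e^{-i\varphi-2i\phi_1}=2\Pi\big(g_L^2\mathcal S_Z-g_R^2\bar{\mathcal S}_Z\big).\tag{22}$$

Since $g_L^2\ne g_R^2$, this determines $\mathcal S_Z$ and gives a second measurement of $d_U$.

### III.4 Numerical evaluation

All numbers below are evaluations of the formulas above; no simulation is involved. We take $\sqrt s=10$ TeV, $\mathcal L=10\ \mathrm{ab}^{-1}$, $c_0=0.98$, $g^2=0.426$ and $s_W^2=0.223$. For $l=e,\mu$ we use $B_W=0.0455$ and $B_Z=0.0135$. The polarization degree 0.8 follows Ref. [5] and is optimistic.

**i)** Table 1 lists the SM cross-sections from Eqs. (10) and (12).

*Table 1. SM cross-sections for $l^-l^+\nu\bar\nu$ production.*

| $(P_-,P_+)$ | $WW$ (fb) | $ZZ$ (fb) |
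|---|---|---|
| $(0,0)$ | 0.488 | 0.019 |
| $(0.8,-0.8)$ | 0.0265 | 0.019 |
| $(0.8,0.8)$ | 0.176 | 0.0068 |

Reference [5] lists $4.6\times10^5$ fb as the SM $WW$ value, rising like $s$. This cannot be the SM cross-section. The terms of order $s/m_W^2$ cancel in the amplitude (Appendix A), and removing the angular cut only enlarges a logarithm.

The unpolarized SM $WW/ZZ$ ratio is about 26. Equation (12) is even in $c$, so the $Z$ bosons have no forward-backward asymmetry.

**ii)** The $J=0$ muon state with $\eta^\dagger\sigma_z\xi\to\sqrt2$ has the partial wave $\sqrt2\,\mathcal S_V/16\pi$ into each of two helicity states. The inelastic unitarity bound $\sum|a_0|^2\le\frac14$, with a factor $\frac12$ for identical bosons, gives

$$|\mathcal S_W|^2+\tfrac12|\mathcal S_Z|^2\le16\pi^2 .\tag{23}$$

For unit couplings and $d_U=1.9$, Eq. (2) gives $|\mathcal S_V|=0.208\,(\sqrt s/\Lambda_U)^{2.8}$. The benchmark $\Lambda_U=1$ TeV of Ref. [5] has $|\mathcal S_V|=131$, whereas Eq. (23) allows 10.3. The tree-level formula requires $\Lambda_U>2.5$ TeV.

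**iii)** For the sensitivity to the unparticle we set $G=K_h=\ell_h=0$. The significance $n_\sigma$ of a weight $O$ is the shift of $\sum_{\rm events}O$ divided by its SM standard deviation $(\mathcal L\int O^2d\sigma_{SM})^{1/2}$.

We express the signal through $N_U=\mathcal LB_Wc_0|\mathcal S_W|^2/(16\pi s)$, the number of unparticle events for unpolarized beams. We also write $b^2=b_L^2+b_R^2=0.4965$ and $N_0=\mathcal LB_Wg^4/(512\pi s)=200$.

With longitudinal beams, every fixed weight has $n_\sigma\propto\sqrt{\mathcal L}\,|\mathcal S_W|^2$. By the Cauchy–Schwarz inequality, the best weight depending only on $\theta$ gives

$$n_\sigma^2=\frac{w_S^2N_U^2}{4c_0^2N_0}\int_{-c_0}^{c_0}\frac{dc}{\sin^2\theta\,[w_L(T^2+1+b_L^2)+w_Rb_R^2]}\le0.0156\,N_U^2\tag{24}$$

for $|P_\mp|\le0.8$. To see the bound, note that the expression is convex in each $P_\mp$, so it is largest at a corner. Equal signs multiply the unpolarized value by $1.64^2/0.36=7.47$, and opposite signs by at most $0.36^2/0.04=3.24$. The unpolarized integral is 1.60.

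Equation (24) covers total rates, angular cuts and forward-backward asymmetries, which are the types of observable used in Refs. [5,6].

**iv)** With transverse beams, take $O=h(c)\,\delta^2\cos(\varphi+2\chi+\arg\mathcal S_W)$. Equations (15) and (B1) give its mean and variance. In units of $\mathcal LB_W/(128\pi s)$ they are

$$\frac{9g^2}{140}\,\Pi|\mathcal S_W|\int hT\sin\theta\,dc\qquad\text{and}\qquad\frac{3g^4}{1400}\int h^2\sin^2\theta\,\big(T^2+1+\tfrac32b^2\big)\,dc .$$

The oscillating part of $O^2$ drops out because $H_{24}=0$ in the SM. The best choice is $h=T/[\sin\theta\,(T^2+1+\frac32b^2)]$, and it yields

$$n_\sigma^2=\Pi^2N_U\,\frac{27}{112\,c_0}\int_{-c_0}^{c_0}\frac{T^2\,dc}{T^2+1+\frac32b^2}=0.212\,\Pi^2N_U .\tag{25}$$

The overall size of the SM background has cancelled, and now $n_\sigma\propto\sqrt{\mathcal L}\,|\mathcal S_W|$. The reach in $\Lambda_U$ grows as $\mathcal L^{1/(4d_U-2)}$, with twice the exponent available to any fixed weight with longitudinal beams. While the SM dominates the variance, the phase has error $1/n_\sigma$, so $\delta d_U\simeq1/(\pi n_\sigma)$.

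**v)** Table 2 compares the methods, using the corrected SM background throughout.

*Table 2. Statistical reach at $n_\sigma=2$. The last column assumes unit couplings and $d_U=1.9$.*

| Method | $N_U$ | $\lvert\mathcal S_W\rvert$ | $\Lambda_U$ (TeV) |
|---|---|---|---|
| Total rate at $(0.8,-0.8)$, as in [5] | 90 | 0.051 | 16.5 |
| Best use of $d\sigma/dc$, any $\lvert P_\mp\rvert\le0.8$ | 16 | 0.022 | 22.5 |
| Lepton moment, $p_\mp=0.8$ | 7.4 | 0.015 | 25.8 |

The moment detects a signal rate 12 times smaller than the total rate does, and about half of that needed by the best production-angle analysis.

The advantage shrinks for larger signals. At $n_\sigma=5$ the moment alone needs $N_U=46$, against 40 from Eq. (24). Adding in quadrature the uncorrelated $d\sigma/dc$ information of the same transverse run lowers 46 to 34.

A longitudinal analysis that also used the decay variables would improve on the second row, and we have not computed its reach at this luminosity. It remains subject to the $\mathcal L^{-1/4}$ law and cannot determine $d_U$.

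## IV. Conclusion

With transversely polarized muon beams, the two charged leptons of the $l^-l^+\nu\bar\nu$ final state determine the unparticle amplitude, the KK-tower amplitude and the four charged anomalous couplings through the linear relations (20). The unparticle appears at first order, with no mass suppression. Its scaling dimension follows from Eq. (21) at one energy, whatever the other parameters are. The $ZZ$ channel gives an independent check through Eq. (22).

These results hold at Born level for resonant boson pairs. Radiation, which is important at 10 TeV [18], non-resonant backgrounds and detector effects will change the coefficients in Eq. (20) and the reach in Table 2. The angle $\chi$ requires resolving acollinearities of about $2m_W/\sqrt s=16$ mrad. The absence of a SM signal in moments odd in $\varphi$ is more general, since it follows from chirality conservation for $m_\mu=0$ [7].

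The parameter-independent weights (19) are not optimized for variance, and the neutral couplings $f_{4,5}$ are not separately determined here. Limits on the unparticle from other processes are not included.

## Appendix A: The production amplitudes

Let $\beta$ be the boson velocity and $m$ its mass. The muon currents are $\vec J_{L,R}=\sqrt s(\hat x\mp i\hat y)$, so that

$$\vec J_L\cdot e_\pm=\sqrt{s/2}\,(c\pm1),\quad\vec J_R\cdot e_\pm=\sqrt{s/2}\,(c\mp1),\quad\vec J_h\cdot\hat n=\sqrt s\sin\theta,\quad\hat z\cdot e_\pm=-\frac{\sin\theta}{\sqrt2}.$$

*Fermion exchange.* The exchanged momentum is purely spatial, $\vec Q=\frac{\sqrt s}2(\hat z-\beta\hat n)$. Since $\bar v\gamma^0\gamma_5u=0$, the numerator for transverse bosons is

$$N_{ab}=(e_b\cdot\vec Q)(e_a\cdot\vec J)+(e_a\cdot\vec Q)(e_b\cdot\vec J)-(e_a\cdot e_b)(\vec Q\cdot\vec J).$$

For longitudinal bosons we use $\beta\epsilon_{i0}=k_i/m-(2m/\sqrt s)(1,\vec0)$ and the Dirac equation. For $h=L$ the results are

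$$N_{\pm\pm}=-\frac s2\sin\theta\,(c\pm1),\quad N_{\pm\mp}=\frac s2\sin\theta\,(\beta-c),\quad N_{00}=-\frac{s\sin\theta}{2\beta}\Big(\frac t{m^2}+\frac{4m^2}s\Big).$$

For $h=R$, replace $c\pm1$ by $c\mp1$.

Neutrino exchange contributes $-g^2N/(2t)$ for $h=L$. For $ZZ$, muon exchange contributes $-g_h^2N/t$ plus the same expression with $\beta\to-\beta$ and $t\to u$. At high energy only $M_{\pm\pm}$ survives in that sum, giving the SM part of Eq. (11).

*Photon and Z exchange.* Put $C^\gamma_h=e^2$ and $C^Z_h=(\frac12g^2\delta_{hL}-e^2)\,s/(s-m_Z^2)$. The $WWV$ vertex of Ref. [16] gives $M_{\pm\pm}=0$ and

$$M_{\pm\mp}=-\beta\sin\theta\sum_VC_h^V\Big(1+\frac{\lambda_Vs}{2m_W^2}\Big),\qquad M_{00}=-\beta\sin\theta\sum_VC_h^V\Big(1+\frac{(1+\Delta\kappa_V)s}{2m_W^2}\Big).$$

After adding neutrino exchange, the SM part of $M_{\pm\mp}$ cancels at leading order, and so do the SM terms of order $s/m_W^2$ in $M_{00}$. In units of $\frac12g^2\sin\theta$, the SM remainder of $M_{00}$ is

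$$2-1-\frac{1-2s_W^2}{2c_W^2}=\frac1{2c_W^2}\quad(h=L),\qquad \frac{s_W^2}{c_W^2}\quad(h=R).$$

The anomalous remainders are $-K_h$ in $M_{00}$ and $-\ell_h$ in $M_{\pm\mp}$.

*Graviton exchange.* The muon tensor $T_1^{ij}=\frac{\sqrt s}4(J^i\hat z^j+J^j\hat z^i)$ is conserved and traceless. The amplitude is therefore $-2g^2G\,T_1^{ij}T_2^{ij}/s^2$.

Up to trace terms, the boson tensor $T_2^{ij}$ is $s\,e_\pm^ie_\pm^j$ for $(\pm\pm)$ and $-\frac s2\hat n^i\hat n^j$ for $(00)$. It is mass suppressed for the other states. In units of $\frac12g^2G\sin\theta$ this gives $M^L_{\pm\pm}=c\pm1$, $M^R_{\pm\pm}=c\mp1$ and $M^h_{00}=c$.

*Unparticle exchange.* The boson vertex factor $(k_1k_2)(\epsilon_1^*\epsilon_2^*)-(k_1\epsilon_2^*)(k_2\epsilon_1^*)$ equals $m^2-s/2$ for $(\pm\mp)$, $m^2$ for $(00)$, and zero otherwise. With $\bar vu=-\sqrt s\,\eta^\dagger\sigma_z\xi$, the leading amplitudes are $M^S_{\pm\mp}=\mathcal S_V$.

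*Neutral anomalous couplings.* The $ZZV$ vertex [16,17] gives, at leading order,

$$|M_{0\pm}|^2=|M_{\pm0}|^2=\frac{e^2s^2}{4m_Z^6}\,|\vec J_h\cdot e_\pm|^2\,(f_{4h}^2+f_{5h}^2).$$

The sum over the four states is the corresponding term of Eq. (12).

## Appendix B: The azimuthal averages and energy integrals

By symmetry assume $|z_1|>|z_2|$, and put $\omega=z_2/z_1$. Then

$$e^{-2i\chi}=\frac{\bar z_1}{z_1}\,\frac{1+\bar\omega}{1+\omega}.$$

We expand in $\omega$ and keep the terms independent of its phase:

$$\Big\langle\omega^j\,\frac{1+\bar\omega}{1+\omega}\Big\rangle=1-|\omega|^2,\ \ |\omega|^2,\ \ 0\quad(j=0,1,2),\qquad\Big\langle\omega^2\frac{(1+\bar\omega)^2}{(1+\omega)^2}\Big\rangle=|\omega|^4 .$$

Equation (14) follows from $q=z_1^2\omega$, $f=z_1^2(1+\omega^2)$ and $q^2\bar f=|z_1|^4z_2^2+|z_2|^4z_1^2$. Equations (17) and (18) also use $|q|^2=\rho(\rho+D)$.

Define $[F]=9\int_0^1\!\int_0^1x_1^2x_2^2F\,dx_1dx_2$. For $x_1<x_2$ we have $D=\delta/(x_1x_2)$ and $\rho=(1-x_2)/x_2$, so all the integrands are polynomials. The integrals are

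$$\begin{gathered}[D]=\tfrac35,\qquad[\rho]=\tfrac15,\qquad[\rho^2]=\tfrac1{10},\qquad[\delta^2D]=\tfrac9{70},\qquad[\delta^2\rho]=\tfrac3{280},\\ [\delta^4]=[\delta^4|q|^4]=\tfrac3{175},\qquad[4\delta^4|q|^2]=\tfrac9{350}.\end{gathered}\tag{B1}$$
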